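\documentclass[a4paper]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Theorem \ref{t:main}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\title[Exact gauge functions for generic compact sets]{Exact gauge functions for generic compact sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
R.~Balka and A.~M\'ath\'e proved that the generic compact subset $K$ of a Polish space $X$, unless it is finite, has a continuous gauge function $h$ with $0<\mathcal{H}^h(K)<\infty$ and with $\mathcal{H}^h(K\cap f(K))=0$ for all weak contractions $f\colon K\to X$. We give a short, self-contained proof. We represent $K$ as the range of a generic continuous map on the Cantor space, and take for $h$ the averaged concentration function of the image of the coin-tossing measure. No inductive construction and no reduction to perfect spaces is needed.
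\end{abstract}

\maketitle

\section{Introduction}

A gauge function $h$ describes the size of a compact set $K$ exactly if the Hausdorff measure $\mathcal{H}^h(K)$ is positive and finite. By an example of R.~O.~Davies \cite{D}, such a function need not exist even for a Cantor set in $\mathbb{R}$. C.~Cabrelli, U.~B.~Darji, and U.~M.~Molter \cite{C} found exact gauge functions for a dense family of compact subsets of $\mathbb{R}$, and asked whether there is one for the generic compact set, in the sense of Baire category.

In a different direction, M.~Elekes \cite{E} showed that no contractive image of the generic compact set $K\subseteq\mathbb{R}$ covers a non-empty relatively open part of $K$. R.~Balka and A.~M\'ath\'e \cite{BM} answered the above question and gave a measure theoretic version of Elekes' result in a single theorem.

\begin{MT}[Main Theorem; Balka--M\'ath\'e]
For the generic compact subset $K$ of a Polish space $X$, either $K$ is finite, or some continuous gauge function $h$ satisfies $0<\mathcal{H}^h(K)<\infty$ and $\mathcal{H}^h(K\cap f(K))=0$ for all weak contractions $f\colon K\to X$.
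\end{MT}

The original proof has three parts. Balka \cite{B} proved the conclusion for \emph{balanced} sets. These are built from a tree of closed sets with equal branching on each level, rapidly growing branching numbers, and an index function that schedules a separation requirement on the odd levels. In \cite{BM} the generic compact subset of a perfect space is shown to be balanced, by constructing a second tree that consists of finite approximations to such sets. Finally, the general case is reduced to the perfect one. {\L}.~Ma\'slanka \cite{M}, who used a variant of the same construction, found and repaired a flaw in this last step. We know of no other proof.

Our proof applies Baire category to parametrizations of compact sets by the Cantor space. The domain then supplies an evenly branching tree and a measure in advance, so neither has to be constructed. The countably many requirements on the map can be met separately, each by one perturbation of a step function. This makes the index function, the growth condition, and the tree of approximations unnecessary. The same perturbation takes care of the isolated points of $X$.

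Several ingredients are borrowed. The treatment of weak contractions follows the idea of \cite[Thm.~5.1]{B}: discard the fixed point, and compare two parts of $K$ on a scale where one has far fewer pieces than the other. Concentration functions go back to P.~L\'evy, and our lower bound for $\mathcal{H}^h(K)$ is the mass distribution principle. Generic maps on the Cantor space are a familiar tool, see e.g.~\cite{BGJS}, and Hausdorff measures of generic continuous images are studied in \cite{BFFH}. We pass from maps to sets by the well-known Kuratowski--Ulam argument for open maps, cf.~\cite[Thm.~A.1]{MeT}, which we include in full.

Section~\ref{s:prelim} fixes the notation and states the textbook facts that we use. In Section~\ref{s:good} we define good maps. In Section~\ref{s:main} we show that the range of a good map satisfies the conclusion of the Main Theorem, and that the generic compact set is such a range.

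\section{Preliminaries}\label{s:prelim}

Throughout, $(X,d)$ is a non-empty \emph{Polish} space, that is, a complete separable metric space. We write $B(x,r)$ for closed balls and $\cl E$ for closures, and put $\diam\emptyset=0$. A map $f$ from a subset of $X$ to $X$ is a \emph{weak contraction} if $d(f(x),f(y))<d(x,y)$ whenever $x\neq y$. Such a map has at most one fixed point.

A \emph{gauge function} is a non-decreasing, right-continuous $h\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. For $E\subseteq X$ let $\mathcal{H}^h_\delta(E)$ be the infimum of $\sum_i h(\diam E_i)$ over the countable covers of $E$ by sets $E_i$ of diameter at most $\delta$. The \emph{$h$-Hausdorff measure} $\mathcal{H}^h=\lim_{\delta\to0+}\mathcal{H}^h_\delta$ is an outer measure that vanishes on finite sets.

A subset of a complete metric space is \emph{co-meager} if it contains a countable intersection of dense open sets. Such a set is dense by Baire's theorem. A property holds for the \emph{generic} element if it holds on a co-meager set. For compact sets this refers to the Polish space $\mathcal{K}(X)$ of non-empty compact subsets of $X$ with the Hausdorff metric
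$$d_H(K,L)=\max\Big\{\max_{x\in K}\dist(x,L),\ \max_{x\in L}\dist(x,K)\Big\}.$$

Let $\Omega=\{0,1\}^{\mathbb{N}}$ be the Cantor space. Prescribing the first $n$ coordinates divides $\Omega$ into $2^n$ clopen copies of itself, the \emph{$n$-cylinders}. A clopen set is a union of $n$-cylinders for all large $n$, so there are only countably many clopen sets. Let $\lambda$ be the coin-tossing outer measure. Thus $\lambda(I)=2^{-n}$ for each $n$-cylinder $I$, and for any $Z\subseteq\Omega$ the value $\lambda(Z)$ is the infimum of $\sum_i\lambda(I_i)$ over the countable covers of $Z$ by cylinders $I_i$.

We use two classical facts. The space $C(\Omega,X)$ of continuous maps with the supremum metric $d_\infty$ is Polish \cite[(4.19) Thm.]{Ke}. Every non-empty compact metric space is a continuous image of $\Omega$; this is the Alexandroff--Hausdorff theorem \cite[(4.18) Thm.]{Ke}.

\section{The definition of good maps}\label{s:good}

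Denote by $S$ the set of isolated points of $X$, and put $P=X\setminus\cl S$. Then $S$ and $P$ are disjoint open sets with dense union, and all non-empty open subsets of $P$ are infinite. If $X$ has no isolated points then $P=X$.

\begin{definition}\label{d:good}
Let $A\subseteq\Omega$ be clopen, possibly empty, and let $k\geq2$ be an integer. A map $\varphi\in C(\Omega,X)$ is \emph{$(A,k)$-good} if $\varphi(\Omega)\setminus P$ is finite and there are an integer $n\geq k$ and a real $0<r\leq1/k$ such that
\begin{enumerate}[(i)]
\item\label{g1} $\diam\varphi(I)\leq r$ for every $n$-cylinder $I$,
\item\label{g2} $\lambda(\varphi^{-1}(E)\setminus A)\leq2^{-n}$ for every $E\subseteq P$ with $\diam E\leq kr$,
\item\label{g3} $\varphi(A)$ is a union of at most $2^{n-k}$ sets of diameter at most $r$.
\end{enumerate}
We call $\varphi$ \emph{good} if it is $(A,k)$-good for all $A$ and $k$.
\end{definition}

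\begin{remark}
No compatibility is required between the numbers $n,r$ that belong to different pairs $(A,k)$. The case $A=\emptyset$ will give the gauge function, and non-empty sets $A$ are used only for weak contractions.
\end{remark}

\section{The Main Theorem}\label{s:main}

\begin{theorem}[Main Theorem; Balka--M\'ath\'e]\label{t:main}
For the generic compact subset $K$ of a Polish space $X$, either $K$ is finite, or some continuous gauge function $h$ satisfies $0<\mathcal{H}^h(K)<\infty$ and $\mathcal{H}^h(K\cap f(K))=0$ for all weak contractions $f\colon K\to X$.
\end{theorem}

This is immediate from Theorems~\ref{t:range} and~\ref{t:generic} below.

\begin{theorem}\label{t:range}
Suppose that $\varphi$ is good and $K=\varphi(\Omega)$ is infinite. Then some continuous gauge function $h$ satisfies $0<\mathcal{H}^h(K)\leq1$ and $\mathcal{H}^h(K\cap f(K))=0$ for all weak contractions $f\colon K\to X$.
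\end{theorem}

\begin{proof}
Consider the outer measure $\mu(E)=\lambda(\varphi^{-1}(E\cap P))$ on $X$. As $K$ is infinite and $K\setminus P$ is finite, the open set $\varphi^{-1}(P)$ is non-empty, so $\mu(K)>0$. For $t\geq0$ let
$$Q(t)=\sup\{\mu(E):\diam E\leq t\}\quad\textrm{and}\quad h(t)=\int_1^2Q(st)\,ds.$$
Both functions are non-decreasing, and $Q(t)\leq h(t)\leq Q(2t)\leq1$. For $t>0$ finitely many sets of diameter at most $t$ cover $K$, so $Q(t)>0$. Hence $h(t)=\frac1t\int_t^{2t}Q(s)\,ds$ is positive and continuous on $(0,\infty)$. Let $n_k$ and $r_k$ witness that $\varphi$ is $(\emptyset,k)$-good. By \eqref{g2},
\begin{equation}\label{e:h}
h(r_k)\leq Q(2r_k)\leq2^{-n_k}\leq 2^{-k}\quad\textrm{for all }k\geq2.
\end{equation}
Thus $h(0)=\lim_{t\to0+}h(t)=0$, and $h$ is a continuous gauge function.

If countably many bounded sets $E_i$ cover $K$, then $h\geq Q$ gives
$$\sum_ih(\diam E_i)\geq\sum_i\mu(E_i)\geq\mu(K),$$
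so $\mathcal{H}^h(K)>0$. For the upper bound, let $I$ be a cylinder. If $k$ is large then $I$ is a union of $2^{n_k}\lambda(I)$ many $n_k$-cylinders, so \eqref{g1} and \eqref{e:h} yield $\mathcal{H}^h_{1/k}(\varphi(I))\leq\lambda(I)$. Hence $\mathcal{H}^h(\varphi(I))\leq\lambda(I)$, and by covering with cylinders we obtain
\begin{equation}\label{e:upper}
\mathcal{H}^h(\varphi(Z))\leq\lambda(Z)\quad\textrm{for all }Z\subseteq\Omega.
\end{equation}
In particular, $\mathcal{H}^h(K)\leq1$.

Now let $f\colon K\to X$ be a weak contraction. For a cylinder $A$ put
$$Z_A=\varphi^{-1}\big(P\cap f(\varphi(A))\big)\setminus A.$$
Let $k\geq 2$, and let $n$ and $r$ witness that $\varphi$ is $(A,k)$-good. By \eqref{g3}, the set $P\cap f(\varphi(A))$ is a union of at most $2^{n-k}$ sets of diameter at most $r$. Applying \eqref{g2} to each of them gives $\lambda(Z_A)\leq2^{n-k}2^{-n}=2^{-k}$. As $k$ was arbitrary, $\lambda(Z_A)=0$, and so $\mathcal{H}^h(\varphi(Z_A))=0$ by \eqref{e:upper}.

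Suppose that $y\in P\cap K\cap f(K)$ is not a fixed point of $f$. Write $y=f(\varphi(\alpha))=\varphi(\beta)$ with $\alpha,\beta\in\Omega$. Then $\alpha\neq\beta$, so some cylinder $A$ contains $\alpha$ but not $\beta$. Thus $\beta\in Z_A$ and $y\in\varphi(Z_A)$. Therefore $K\cap f(K)$ is covered by the countably many null sets $\varphi(Z_A)$, the finite set $K\setminus P$, and at most one fixed point. Hence $\mathcal{H}^h(K\cap f(K))=0$.
\end{proof}

\begin{remark}
The last two paragraphs apply to any $L$-Lipschitz map $f\colon K\to X$: the sets to which \eqref{g2} is applied then have diameter at most $Lr$, which suffices for all $k\geq\max\{L,2\}$. So, with the same $h$, for every Lipschitz map $f\colon K\to X$, $\mathcal{H}^h$-almost every point of $K\cap f(K)$ is a fixed point of $f$.
\end{remark}

\begin{theorem}\label{t:generic}
The generic compact set $K\subseteq X$ is the range of a good map.
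\end{theorem}

We split the proof into two lemmas.

\begin{lemma}\label{l:good}
The generic map $\varphi\in C(\Omega,X)$ is good.
\end{lemma}

\begin{proof}
There are countably many pairs $(A,k)$. So it suffices to fix one, and to find a ball of $(A,k)$-good maps in a given non-empty open set $\mathcal{V}\subseteq C(\Omega,X)$.

By uniform continuity and the density of $S\cup P$, for all large $m$ there is a map $\psi_0\in\mathcal{V}$ with values in $S\cup P$ that is constant on each $m$-cylinder. Fix such $m$ and $\psi_0$ so that $A$ is a union of $m$-cylinders, and let $n=m+k$. Call an $n$-cylinder \emph{free} if it lies in $\psi_0^{-1}(P)\setminus A$. As non-empty open subsets of $P$ are infinite, we can move the values of $\psi_0$ on the free cylinders to pairwise distinct points of $P$, so slightly that the resulting map $\psi$ is still in $\mathcal{V}$.

The map $\psi$ takes finitely many values. Choose $0<r\leq1/k$ so small that distinct values are more than $(k+1)r$ apart, that $B(x,r)=\{x\}$ for each value $x\in S$, that $B(x,r)\subseteq P$ for each value $x\in P$, and that $B(\psi,r/2)\subseteq\mathcal{V}$. We check that every $\varphi\in B(\psi,r/2)$ is $(A,k)$-good.

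The map $\varphi$ agrees with $\psi$ on $\psi^{-1}(S)$ and sends the rest of $\Omega$ into $P$. Hence $\varphi(\Omega)\setminus P$ is finite, and $\varphi^{-1}(P)\setminus A$ is the union of the free cylinders. Next, $\psi$ is constant on every $n$-cylinder, and also on each of the at most $2^{n-k}$ many $m$-cylinders that form $A$. This gives \eqref{g1} and \eqref{g3}. Finally, $\varphi$ sends points of distinct free cylinders more than $kr$ apart. So the set $\varphi^{-1}(E)\setminus A$ in \eqref{g2} lies in a single $n$-cylinder, and \eqref{g2} follows.
\end{proof}

\begin{lemma}\label{l:transfer}
If $\mathcal{G}\subseteq C(\Omega,X)$ is co-meager, then $\{\varphi(\Omega):\varphi\in\mathcal{G}\}$ is co-meager in $\mathcal{K}(X)$.
\end{lemma}

\begin{proof}
The map $\pi\colon C(\Omega,X)\to\mathcal{K}(X)$, $\pi(\varphi)=\varphi(\Omega)$, is $1$-Lipschitz, and it is onto by the Alexandroff--Hausdorff theorem. It is also open. Indeed, suppose that $L\in\mathcal{K}(X)$ and $d_H(L,\pi(\varphi))<\varepsilon$. Choose $n$ so that $\diam\varphi(I)\leq\varepsilon$ for all $n$-cylinders $I$. The sets $L_I=\{x\in L:\dist(x,\varphi(I))\leq\varepsilon\}$ are non-empty and compact, and their union is $L$. Mapping each $I$ continuously onto $L_I$, we get a map $\psi$ with $\pi(\psi)=L$ and $d_\infty(\varphi,\psi)\leq2\varepsilon$.

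Let $\mathcal{G}_j$ $(j\in\mathbb{N})$ be dense open sets with $\bigcap_j\mathcal{G}_j\subseteq\mathcal{G}$, and let $\mathcal{V}_i$ $(i\in\mathbb{N})$ be a basis of $C(\Omega,X)$. The set $\pi(\mathcal{V}_i\cap\mathcal{G}_j)$ is open, and by continuity it is dense in $\pi(\mathcal{V}_i)$. So the sets $\pi(\mathcal{V}_i)\setminus\pi(\mathcal{V}_i\cap\mathcal{G}_j)$ are nowhere dense, and the generic $K\in\mathcal{K}(X)$ lies in none of them. For such a $K$, whenever the fiber $\pi^{-1}(\{K\})$ meets $\mathcal{V}_i$, it also meets $\mathcal{V}_i\cap\mathcal{G}_j$. Thus every $\mathcal{G}_j$ intersects the fiber in a relatively open dense set. The fiber is non-empty and closed, so by Baire's theorem it contains an element of $\mathcal{G}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
Apply Lemma~\ref{l:transfer} to the set of good maps, which is co-meager by Lemma~\ref{l:good}.
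\end{proof}

\end{document}
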